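\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\e{{\rm e}}
\newcommand\KN{{\rm K}(N)}
\newcommand\MkKN{{\mathcal M}_k(\KN)}
\newcommand\SkKN{{\mathcal S}_k(\KN)}
\newcommand\Jwh{{\rm J}_{0,N}^{\rm w.h.}}
\newcommand\BL{\operatorname{Borch}}
\newcommand\ord{\operatorname{ord}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Bern{\overline B_2}
\newcommand\Prim{{\mathcal P}}
\newcommand\Red{{\mathcal R}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\smallmat[4]{\left[\begin{smallmatrix}
{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
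\numberwithin{equation}{section}

\begin{document}
\title[Finding all Borcherds products from one formula]
{Finding all paramodular Borcherds products from one valuation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poor, Shurman, and Yuen showed that the Borcherds product paramodular
cusp forms of a given weight and level are finite in number and can be
listed by an algorithm.  We give a short proof.  Multiplying out the
product gives a formula for its valuation.  The integral of this formula
bounds the input Jacobi form explicitly, and finitely many of its values
decide cuspidality.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A Borcherds product is governed by a few Fourier coefficients of its
input.  For example, C.~Poor, J.~Shurman, and D.~Yuen
\cite[\S10.3]{psy} found a Borcherds product~$f$ of weight~$46$ and
paramodular level~$4$ whose input is
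$$
\psi(\tau,z)=q^{-2}+(2\zeta^{-2}+92+2\zeta^2)+O(q).
$$
They proved that $f$ is a cusp form by expanding a basis of Jacobi cusp
forms to~$q^{95}$.  In fact the displayed terms suffice.  From them one
computes by hand that the valuation $\ord(f;x)$, defined below, takes the
values $1,\frac14,1,\frac14$ at $x=0,\frac14,\frac12,\frac34$, and $f$ is
cuspidal because these four numbers are positive.  The formula behind
this computation yields a simple proof of the main result of~\cite{psy}.

\begin{theorem}[Poor--Shurman--Yuen]\label{main}
For all positive integers $k$ and~$N$, the space $\MkKN$ of paramodular
forms contains only finitely many Borcherds products.  There is an
algorithm that, given $k$ and~$N$, lists all those that are cusp forms.
\end{theorem}

We obtain somewhat more.  The algorithm below also lists all the
noncuspidal products, and the finiteness is explicit: if
$\psi=\sum c(n,r)q^n\zeta^r$ has its Borcherds product in $\MkKN$, then
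\begin{equation}\label{bound}
\sum_{\substack{n\in\Z,\ -N<r\le N\\ r^2-4nN>0}}
|c(n,r)|\,(r^2-4nN)^{3/2}\ \le\ \frac{kN^2}2 .
\end{equation}
The coefficients on the left are integers, and they determine~$\psi$.
The idea of the proof is to read each Fourier index as a quadratic
polynomial in a real variable~$x$.  A factor of the product whose
polynomial is negative at~$x$ lowers the valuation at~$x$, while the
Koecher principle keeps the valuation nonnegative.  Integrating over~$x$
turns this observation into~\eqref{bound}; the exponent $3/2$ comes from
the area of a parabolic segment.

The argument of \cite{psy} proceeds through the first two Fourier--Jacobi
coefficients of the product.  It bounds the index of the first one
using~\cite{bpy}, enumerates theta blocks, develops a test for
divisibility by a theta block, and confirms that candidate truncations
come from Jacobi forms.  It proves finiteness by a partial order argument
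that gives no bound, and it tests cuspidality by applying the valence
inequality on each boundary curve.  None of these steps is needed here.

There is also a known route to bounds of the shape~\eqref{bound}.  One
pairs the input with a vector-valued Eisenstein series of weight~$5/2$,
takes the formula of J.~Bruinier and M.~Kuss \cite{bk} for its
coefficients, and estimates the local densities and $L$-values in that
formula from below.  S.~Opitz and M.~Schwagenscheidt \cite{os} carry this
out to classify products of singular weight; see also B.~Williams's
software \cite{weilrep} for the vector-valued setting.  Cuspidality is
then a separate question, which can be approached through S.~Kudla's
evaluation of the regularized theta lift at one-dimensional cusps
\cite{kudla}.  Our one elementary formula replaces both the Eisenstein
series and the expansions at other cusps.  Beyond textbook facts, we use
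only the Borcherds product theorem, which defines the objects being
listed, and the Eichler--Zagier generators for weak Jacobi forms.

The ingredients of the formula have precedents.  The function $\ord$ is
the paramodular analogue of the order function of V.~Gritsenko,
N.-P.~Skoruppa, and D.~Zagier \cite{gsz}, and the Bernoulli polynomial
term in our formula is their order of a theta block.  Valuations defined
by Fourier supports are applied to Borcherds products in~\cite{gpy}.  The
formula itself may be viewed as R.~Borcherds's wall crossing formula for
Weyl vectors \cite{bor}, taken to the boundary of the positive cone.
Averaging sums of truncated quadratic polynomials over~$x$ is a device of
Zagier~\cite{zagier}.

Our aim is a simple proof, and we make no comparison of running times
with the implementation in~\cite{psy}.  The auxiliary theorems of that
article are neither used nor reproved.

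Sections~\ref{secPara} and~\ref{secJac} fix notation and recall standard
facts.  Section~\ref{secBorch} proves the valuation formula and
the bound~\eqref{bound}.  Section~\ref{secCusp} derives the cuspidality
test.  Section~\ref{secAlg} states the algorithm and completes the proof
of Theorem~\ref{main}.  Section~\ref{secEx} works some examples.

\section{Paramodular forms}\label{secPara}

Fix positive integers $k$ and~$N$.  The paramodular group is
$$
\KN=\Sp_2(\Q)\cap
\begin{bmatrix}
\Z&N\Z&\Z&\Z\\ \Z&\Z&\Z&\frac1N\Z\\ \Z&N\Z&\Z&\Z\\ N\Z&N\Z&N\Z&\Z
\end{bmatrix}.
$$
The space $\MkKN$ consists of the holomorphic functions~$f$ on the Siegel
upper half space of degree~$2$ with $f|_kg=f$ for all $g\in\KN$.  Write
the variable as $\Omega=\smallmat\tau zz\omega$, and put
$q=\e(\tau)$, $\zeta=\e(z)$, $\xi=\e(\omega)$, where
$\e(w)=e^{2\pi iw}$.  The subspace $\SkKN$ of cusp forms is defined by
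$\Phi(f|_kg)=0$ for all $g\in\Sp_2(\Q)$, where Siegel's operator $\Phi$
takes the limit $\omega\to i\infty$.

We identify a triple $T=(n,r,m)\in\Z^3$ with the matrix
$\smallmat n{r/2}{r/2}{mN}$, and we attach to it a monomial, a
polynomial, and a discriminant,
$$
X^T=q^n\zeta^r\xi^{mN},\qquad T(x)=n+rx+mNx^2,\qquad D(T)=r^2-4nmN.
$$
(The sign of $D$ is opposite to that in~\cite{psy}.)  Each $f\in\MkKN$
has a Fourier series $\sum_Sa(S)X^S$, and by the Koecher principle its
support consists of positive semidefinite matrices.  Hence the
\emph{valuation} of a nonzero~$f$,
$$
\ord(f;x)=\inf_{S\in\supp f}S(x),\qquad x\in\R,
$$
is nonnegative.

\section{Jacobi forms}\label{secJac}

\subsection{Definitions}
Let $\Jwh$ be the space of weakly holomorphic Jacobi forms of weight~$0$
and index~$N$.  Its elements are the holomorphic functions
$\psi(\tau,z)=\sum_{n,r\in\Z}c(n,r)q^n\zeta^r$ that obey the Jacobi
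transformation laws \cite{ez} and have $n$ bounded below on their
support.  These laws imply
\begin{equation}\label{translate}
c(n,r)=c(n,-r)=c(n+\lambda r+\lambda^2N,\,r+2\lambda N),
\qquad\lambda\in\Z.
\end{equation}
The last change of index is the translation $x\mapsto x+\lambda$ of the
polynomial $n+rx+Nx^2$, so it preserves $D=r^2-4nN$.  Every translation
orbit is infinite and contains exactly one \emph{reduced} index, meaning
one with $-N<r\le N$.  Call an index, or its coefficient, \emph{singular}
if $D\ge0$ and \emph{polar} if $D>0$.  A reduced singular index has
$n\le N/4$, so only finitely many lie in the support of~$\psi$.  In
particular we may fix $D_\psi\ge0$ such that $c(n,r)=0$ for $D>D_\psi$.

\subsection{Determining coefficients}
The next fact is classical; we include a proof.

\begin{lemma}\label{determine}
An element of $\Jwh$ is determined by its polar coefficients.
\end{lemma}

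\begin{proof}
Suppose that the polar coefficients of $\psi$ vanish, so that
$n+rx+Nx^2\ge0$ on its support for all real~$x$.  With $y=\Im\tau$ and
$x=\Im z/y$ we have
$$
|\psi(\tau,z)|\,e^{-2\pi Nyx^2}\le\sum|c(n,r)|\,e^{-2\pi y(n+rx+Nx^2)}.
$$
The left side is invariant under the Jacobi group, every orbit of which
meets the set where $y\ge\frac12$ and $0\le x\le1$.  The right side is
nonincreasing in~$y$ and continuous, so it is bounded on that set, say
by~$M$.  Thus $|\psi(\tau,z)|\le M$ for all $\tau$ and all real~$z$.
Parseval's identity gives $\sum|c(n,r)|^2e^{-4\pi ny}\le M^2$, and letting
$y\to0$ gives $\sum|c(n,r)|^2<\infty$.  Each coefficient recurs infinitely
often by~\eqref{translate}, so $\psi=0$.
\end{proof}

\subsection{A basis}
A Jacobi form is \emph{weak} if $n\ge0$ on its support.  By
\cite[Theorem~9.3]{ez}, the weak Jacobi forms of even weight make up the
polynomial ring $\C[E_4,E_6,\phi_{-2,1},\phi_{0,1}]$.  Here $E_4$
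and~$E_6$ are the usual Eisenstein series for $\SL_2(\Z)$, and the other
two generators, labeled by weight and index, are
\begin{align*}
\phi_{-2,1}&=(\zeta-2+\zeta^{-1})
\prod_{n\ge1}(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2(1-q^n)^{-4},\\
\phi_{0,1}&=\phi_{-2,1}\cdot\Big(1+\frac{12}{\zeta-2+\zeta^{-1}}
+12\sum_{n\ge1}\sum_{d\mid n}d\,(\zeta^d-2+\zeta^{-d})\,q^n\Big).
\end{align*}
Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$, and let $t\ge0$ be an integer.
A form $\psi\in\Jwh$ is supported on $n\ge-t$ exactly when $\Delta^t\psi$
is weak.  So the space $W_t$ of such forms has the finite basis
\begin{equation}\label{basis}
\Delta^{-t}E_4^aE_6^b\,\phi_{-2,1}^{\,j}\,\phi_{0,1}^{N-j},
\qquad 0\le j\le N,\quad a,b\ge0,\quad 4a+6b=12t+2j,
\end{equation}
whose elements have computable integral Fourier coefficients.

\section{Borcherds products}\label{secBorch}

\subsection{Borcherds product theorem}
Write $T=(n,r,m)\succ0$ if the first nonzero entry of $(m,n,-r)$ is
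positive.  Given $\psi\in\Jwh$, put $c(T)=c(nm,r)$, so that $c(T)=0$ for
$D(T)>D_\psi$, and put
$$
A=\frac1{24}\sum_{r\in\Z}c(0,r),\qquad
B=\frac12\sum_{r\ge1}r\,c(0,r),\qquad
C=\frac12\sum_{r\ge1}r^2c(0,r).
$$
We use the theorem of Borcherds \cite{bor} in the form given by Gritsenko
and V.~Nikulin \cite{gn}; see also \cite[Theorem~3.3]{gpy}.

\begin{theorem}\label{BP}
Let $\psi\in\Jwh$ have $c(0,0)=2k$, and suppose that
\begin{enumerate}
\item[(1)] the singular coefficients of $\psi$ are integers.
\end{enumerate}
Then for some $\lambda>0$ the product
$$
\BL(\psi)=q^A\zeta^B\xi^C\prod_{T\succ0}(1-X^T)^{c(T)}
$$
converges absolutely on $\{\Im\Omega>\lambda I_2\}$, and it continues to
a meromorphic paramodular form of weight~$k$ and level~$N$ with a
character.  It lies in $\MkKN$ if and only if
\begin{enumerate}
\item[(2)] $A\in\Z$, and
\item[(3)] $\sum_{j\ge1}c(j^2n,jr)\ge0$ for every polar index $(n,r)$.
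\end{enumerate}
\end{theorem}

Condition (2) makes the character trivial, and the sums in~(3) are the
multiplicities of the Humbert surfaces in the divisor.  Condition~(3) is
often stated as $\sum_jc(jT)\ge0$ for primitive $T$ with $D(T)>0$ and
$m\ge0$.  This is the same condition, and primitivity is immaterial,
because the sum depends only on $(nm,r)$ and the triple $(nm,r,1)$ is
primitive.

We call $\psi$ \emph{admissible} if $c(0,0)=2k$ and (1)--(3) hold.  As
in~\cite{psy}, the Borcherds products in $\MkKN$ are the forms
$\BL(\psi)$ with $\psi$ admissible.  Different inputs give different
products, since the coefficient of $\xi^{C+N}$ in $\BL(\psi)$ is $-\psi$
times that of~$\xi^C$.

\subsection{Valuation formula}
Let $\psi$ be admissible and let $f=\BL(\psi)$.  Collecting the factors
along each ray gives
\begin{equation}\label{rays}
f=q^A\zeta^B\xi^C\prod_{T\succ0\text{ primitive}}P_T(X^T),
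\qquad P_T(u)=\prod_{j\ge1}(1-u^j)^{c(jT)}.
\end{equation}
Each $P_T$ is a power series with constant term~$1$.  Let $\Prim$ be the
set of primitive $T\succ0$ with $D(T)>0$.

\begin{lemma}\label{poly}
For $T\in\Prim$, the series $P_T$ is a polynomial, and its degree
$d(T)=\sum_{j\ge1}j\,c(jT)$ satisfies $d(T)\ge|c(T)|$.
\end{lemma}

\begin{proof}
The exponents $c(jT)$ are integers, almost all zero.  So $P_T$ is a
rational function whose zeros and poles in~$\C$ are roots of unity.  Its
order at a primitive $\ell$-th root of unity is $\sum_jc(j\ell T)$, which
is nonnegative by~(3).  Thus $P_T(u)=\prod_{i=1}^{d(T)}(1-\alpha_iu)$
with all $|\alpha_i|=1$, and comparing coefficients of~$u$ gives
$c(T)=\sum_i\alpha_i$.
\end{proof}

For real $u$, write $u^-=\max(0,-u)$.  Let $\Bern$ be the function of
period~$1$ that equals $u^2-u+\frac16$ on $[0,1]$.  Its mean value
is~$0$.

\begin{theorem}\label{formula}
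For $0\le x\le1$,
\begin{equation}\label{ordformula}
\ord(f;x)=\frac k{12}+\frac12\sum_{r\ge1}c(0,r)\Bern(rx)
-\sum_{T\in\Prim,\ m\ge1}d(T)\,T(x)^-.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$.  Give $q,\zeta,\xi$ the \emph{heights} $1$, $x$,
$x^2+\varepsilon/N$, so that the monomial $X^T$ has height
$h(T)=T(x)+\varepsilon m$.  For $m\ge1$,
$$
h(T)=mN\Big(x+\frac r{2mN}\Big)^2-\frac{D(T)}{4mN}+\varepsilon m .
$$
For each $M$, only finitely many $T\succ0$ have $D(T)\le D_\psi$ and
$h(T)\le M$.  Indeed, if $m\ge1$ then the display bounds first~$m$,
then~$r$, and then $D(T)$, hence~$n$; if $m=0$ then $r^2\le D_\psi$ and
$0\le n\le M+|r|$.  In the same two cases one sees that $h(T)>0$ whenever
$T\succ0$ and $D(T)\le0$.  So only finitely many nontrivial factors
of~\eqref{rays} have $h(T)\le M$, and those with $h(T)\le0$ are
polynomials by Lemma~\ref{poly}.

We may therefore multiply out \eqref{rays}, getting finitely many terms
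below any given height.  The result is the Fourier series of~$f$.  To see
this, take $\Im\Omega=y\smallmat1xx{x^2+\varepsilon/N}$ with $y$ large.
Then $|X^T|=e^{-2\pi yh(T)}$, and the expansion of the factors with
$h(T)>0$ is majorized by the convergent product
$\prod_{T\succ0,\,h(T)>0}(1-|X^T|)^{-|c(T)|}$.

The part of $P_T(X^T)$ of least height is $1$ if $h(T)>0$, is the whole
polynomial if $h(T)=0$, and is the term of degree $d(T)$ if $h(T)<0$.
The product of these parts is a finite product of nonzero Laurent
polynomials, so it is nonzero.  Hence
$$
\min_{S\in\supp f}h(S)=A+Bx+C\Big(x^2+\frac\varepsilon N\Big)
-\sum_{T\in\Prim}d(T)\,h(T)^-.
$$
Let $\varepsilon$ decrease to~$0$.  Each $h(S)$ decreases to $S(x)$, so
the left side decreases to $\ord(f;x)$.  Each $h(T)^-$ increases to
$T(x)^-$, and $d(T)\ge0$, so by monotone convergence
$$
\ord(f;x)=A+Bx+Cx^2-\sum_{T\in\Prim}d(T)\,T(x)^-.
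$$

It remains to combine $A+Bx+Cx^2$ with the terms having $m=0$.  Because
\begin{equation}\label{ungroup}
d(T)\,T(x)^-=\sum_{j\ge1}c(jT)\,(jT)(x)^-,
\end{equation}
those terms add up to $\sum_{r\ge1}c(0,-r)\sum_{n\ge0}(n-rx)^-$.
Subtracting this from $A+Bx+Cx^2$ leaves
$\frac k{12}+\sum_{r\ge1}c(0,r)\,b(rx)$, where
$$
b(u)=\frac1{12}+\frac u2+\frac{u^2}2-\sum_{n\ge0}(n-u)^-,\qquad u\ge0.
$$
On $[0,1]$ we have $b=\frac12\Bern$.  Replacing $u$ by $u+1$ adds $u+1$
to both the polynomial and the sum, so $b=\frac12\Bern$ for all $u\ge0$.
\end{proof}

\subsection{Finitely many Borcherds products have a given weight and level}

\begin{theorem}\label{finite}
Every admissible $\psi$ satisfies~\eqref{bound} and lies in $W_t$ for
$t=\lfloor(k^2N/256)^{1/3}\rfloor$.  In particular, $\MkKN$ contains only
finitely many Borcherds products.
\end{theorem}

\begin{proof}
The left side of \eqref{ordformula} is nonnegative, as is every term of
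the last sum.  Keep only the terms with $m=1$.  All triples $(n,r,1)$ are
primitive, so Lemma~\ref{poly} gives
$$
\sum_{(n,r)\text{ polar}}|c(n,r)|\,(n+rx+Nx^2)^-
\le\frac k{12}+\frac12\sum_{r\ge1}c(0,r)\Bern(rx).
$$
Integrate over $0\le x\le1$.  The right side gives $k/12$.  On the left,
by~\eqref{translate}, the translates of a reduced index $(n,r)$ of
discriminant~$D$ together give
$$
|c(n,r)|\int_\R(n+rx+Nx^2)^-\,dx=|c(n,r)|\,\frac{D^{3/2}}{6N^2}.
$$
This proves~\eqref{bound}.  Since the polar coefficients are integers,
every index in the support of~$\psi$ has $D\le(kN^2/2)^{2/3}$, and hence
$-n\le D/(4N)\le(k^2N/256)^{1/3}$.  Thus $\psi\in W_t$.  There are
finitely many reduced polar indices with $n\ge-t$, and \eqref{bound}
allows finitely many values for the coefficient at each of them.  These
values determine~$\psi$ by Lemma~\ref{determine}.
\end{proof}

\section{Cuspidality criterion}\label{secCusp}

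\begin{lemma}\label{cusplemma}
A nonzero $f\in\MkKN$ is a cusp form if and only if $\ord(f;j/N)>0$ for
$j=0,\dots,N-1$.
\end{lemma}

\begin{proof}
Let a prime denote transpose and a star inverse transpose.  For $x=j/N$
put $\alpha=\smallmat01{-1}x$ and $\gamma_j=\smallmat\alpha00{\alpha^*}$.
Then $f|_k\gamma_j=\sum_Sa(S)\,\e(\tr(\alpha'S\alpha\,\Omega))$.  The lower
right entry of $\alpha'S\alpha$ is $S(x)$, so $\Phi$ retains exactly the
terms with $S(x)=0$.  For these terms the semidefinite matrices
$\alpha'S\alpha$ are distinct and of the form $\smallmat*000$, so there
is no cancellation.  As $S(x)\in\frac1N\Z_{\ge0}$, we conclude that
$\Phi(f|_k\gamma_j)=0$ if and only if $\ord(f;j/N)>0$.

The stabilizer in $\Sp_2(\Q)$ of the line through $e_2=(0,1,0,0)'$ is the
Klingen parabolic subgroup.  Applying one of its elements before~$\Phi$
changes the result only by a nonzero constant and the action of an
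element of $\SL_2(\Q)$.  So whether $\Phi(f|_kg)$ vanishes depends only
on the $\KN$-orbit of the line through~$ge_2$.  It remains to move any
line in~$\Q^4$ by $\KN$ to a line through some
$\gamma_je_2=(1,j/N,0,0)'$.

The group $\KN$ contains $\SL_2(\Z)$ acting on coordinates $1$ and~$3$,
and a rational conjugate of $\SL_2(\Z)$ acting on coordinates $2$
and~$4$.  Both are transitive on the lines of~$\Q^2$, so we may assume
that our line passes through a nonzero vector $(a,b,0,0)'$.  Also $\KN$
contains $\smallmat\beta00{\beta^*}$ for each $\beta\in\SL_2(\Z)$ with
upper right entry divisible by~$N$.  These matrices act on the slope
$b/a\in\Q\cup\{\infty\}$ as $\Gamma_0(N)$.  Every cusp of $\Gamma_0(N)$
has a representative in $[0,1)$ with denominator dividing~$N$, which
finishes the proof.
\end{proof}

\begin{corollary}\label{cusptest}
Let $\psi$ be admissible.  Then $\BL(\psi)$ is a cusp form if and only if
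\begin{equation}\label{test}
\frac k{12}+\frac12\sum_{r\ge1}c(0,r)\Bern(rx)
\ >\ \sum_{T:\ m\ge1}c(T)\,T(x)^-
\end{equation}
for $x=j/N$, $j=0,\dots,N-1$.  In the right-hand sum, only the finitely
many triples with $m\le D_\psi/4$, $(r+2mj)^2\le D_\psi$, and
$0<D(T)\le D_\psi$ can contribute.
\end{corollary}

\begin{proof}
If $T(j/N)<0$ then $s=-N\,T(j/N)$ is a positive integer, and
$D(T)=(r+2mj)^2+4ms$.  This gives the last statement.  Now
\eqref{ungroup} and Theorem~\ref{formula} show that the left side
of~\eqref{test} minus the right side is $\ord(\BL(\psi);x)$, and
Lemma~\ref{cusplemma} applies.
\end{proof}

\section{Borcherds product algorithm}\label{secAlg}

The input is the pair $(k,N)$.  Put $t=\lfloor(k^2N/256)^{1/3}\rfloor$,
and let $\Red$ be the finite set of reduced polar indices with $n\ge-t$.

\medskip\noindent{\bf Step 1.}
Expand the basis \eqref{basis} of $W_t$ through $q^{\lfloor N/4\rfloor}$.

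\smallskip\noindent{\bf Step 2.}
For each $v\in\Z^{\Red}$ with
$\sum_{\Red}|v(n,r)|\,\lfloor(r^2-4nN)^{3/2}\rfloor\le kN^2/2$, solve the
linear equations $c(n,r)=v(n,r)$, $(n,r)\in\Red$, for $\psi\in W_t$.

\smallskip\noindent{\bf Step 3.}
Keep the solutions that have $c(0,0)=2k$, have integral coefficients at
the reduced singular indices, have $A\in\Z$, and satisfy~(3) for
$(n,r)\in\Red$.

\smallskip\noindent{\bf Step 4.}
Output each remaining $\psi$, marking it cuspidal if it passes the $N$
tests~\eqref{test}.

\medskip
Together with Theorem~\ref{finite}, the following result proves
Theorem~\ref{main}.

\begin{theorem}
The algorithm terminates.  The map $\psi\mapsto\BL(\psi)$ is a bijection
from its output to the set of Borcherds products in $\MkKN$, and the
marked forms correspond exactly to the products in $\SkKN$.
\end{theorem}

\begin{proof}
Step~2 solves finitely many rational linear systems, and each has at most
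one solution by Lemma~\ref{determine}.  Steps~3 and~4 evaluate finite
rational combinations of singular coefficients, all of which are known
from Step~1 and~\eqref{translate}.  So the algorithm terminates.

Step~3 keeps exactly the admissible solutions.  Indeed, the sum in~(3) is
invariant under translation of $(n,r)$, by \eqref{translate} with
$j\lambda$ in place of~$\lambda$, and it is zero when $n<-t$; thus (3)
need only be checked on~$\Red$.  By Theorem~\ref{finite}, every
admissible form arises in Step~2.  So the output is the set of all
admissible forms, and we have seen that these correspond bijectively to
the Borcherds products in $\MkKN$.  Corollary~\ref{cusptest} shows that
the marking is correct.
\end{proof}

Each $\psi$ is delivered as an exact rational combination of the
forms~\eqref{basis}, so any Fourier coefficient of $\BL(\psi)$ can be
computed by multiplying out.  To find only the products with prescribed
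leading exponents or a prescribed leading theta block, as in~\cite{psy},
one selects by the $q^0$-coefficient of~$\psi$.  Steps~2 and~3 amount to
listing the lattice points of one explicit polytope, so an integer
programming routine may replace the exhaustive search.

\section{Examples}\label{secEx}

\subsection{Weight at most $\boldsymbol{15}$, level $\boldsymbol1$}
Here $t=0$, and $W_0$ is spanned by
$\phi_{0,1}=\zeta^{-1}+10+\zeta+O(q)$.  The form $a\phi_{0,1}$ has $k=5a$
and $A=a/2$, so only $a=2$ survives Step~3.  The test \eqref{test} reads
$1>0$.  The product is Igusa's cusp form of weight~$10$.

\subsection{Weight $\boldsymbol4$, level $\boldsymbol4$}
The admissible form $\psi=8\zeta^{-1}+8+8\zeta+O(q)$ of index~$4$ appears
in \cite[\S2]{gpy}.  We may take $D_\psi=1$, so the right side
of~\eqref{test} is zero.  At $x=\frac12$ the left side is
$\frac13+4\Bern(\frac12)=0$.  Thus $\BL(\psi)$ is not a cusp form, in
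agreement with~\cite{gpy}.

\subsection{Weight $\boldsymbol{46}$, level $\boldsymbol4$}
We return to the product $f=\BL(\psi)$ of the introduction.  It is
described in \cite[\S10.3]{psy} by two properties: its leading theta
block corresponds to the $q^0$-coefficient $2\zeta^{-2}+92+2\zeta^2$, and
it is symmetric, meaning that $a(n,r,m)=a(m,r,n)$.

We first recover the principal part of~$\psi$.  Since $C=4$, symmetry
gives $\ord(f;0)=1$, and so \eqref{ordformula} at $x=0$ says that
$\sum_{n<0}\sum_r\sigma_1(-n)c(n,r)=3$.  By~\eqref{bound} we may take
$D_\psi=51$, so (3) reduces to $c(n,r)\ge0$ when $n<0$.  Hence either the
principal part is~$q^{-2}$, or it involves only~$q^{-1}$ and $c(-1,0)$ is
odd.  In the second case $f$ would be antisymmetric by
\cite[Theorem~3.3]{gpy}.

The nonzero polar coefficients are therefore $c=2$ for $D=4$, and $c=1$
for $D=32$ with $8\mid r$.  The left side of~\eqref{test} is
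$\frac{46}{12}+\Bern(2x)$.  The table lists the triples that contribute
to the right side; all have $c(T)=1$ except $(0,-2,1)$.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{|c||c|l|c|c|}
\hline
x&\text{left}&\text{triples }(n,r,m)&\text{right}&\ord(f;x)\\
\hline\hline
0&4&(-2,0,1),\ (-1,0,2)&3&1\\
\hline
1/4&15/4&(-2,0,1),\ (-1,0,2),\ (1,-8,2),&7/2&1/4\\
&&(2,-16,7),\ (0,-2,1)&&\\
\hline
1/2&4&(-2,0,1),\ (2,-8,1),\ (1,-8,2)&3&1\\
\hline
\end{array}
$$
Both sides are invariant under $x\mapsto1-x$, which accounts for $x=3/4$.
So $f$ is a cusp form.

\begin{thebibliography}{99}

\bibitem{bor}
R.~E. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{bpy}
J.~Breeding~II, C.~Poor, and D.~S. Yuen, \emph{Computations of spaces of
paramodular forms of general level}, J. Korean Math. Soc. \textbf{53}
(2016), 645--689.

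\bibitem{bk}
J.~H. Bruinier and M.~Kuss, \emph{Eisenstein series attached to lattices
and modular forms on orthogonal groups}, Manuscripta Math. \textbf{106}
(2001), 443--459.

\bibitem{ez}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progress in
Mathematics~55, Birkh\"auser, 1985.

\bibitem{gn}
V.~Gritsenko and V.~Nikulin, \emph{Automorphic forms and Lorentzian
Kac--Moody algebras.~II}, Internat. J. Math. \textbf{9} (1998), 201--275.

\bibitem{gpy}
V.~Gritsenko, C.~Poor, and D.~S. Yuen, \emph{Borcherds products
everywhere}, J. Number Theory \textbf{148} (2015), 164--195;
arXiv:1312.6332.

\bibitem{gsz}
V.~Gritsenko, N.-P. Skoruppa, and D.~Zagier, \emph{Theta blocks},
arXiv:1907.00188.

\bibitem{kudla}
S.~Kudla, \emph{Another product for a Borcherds form}, arXiv:1402.0443.

\bibitem{os}
S.~Opitz and M.~Schwagenscheidt, \emph{Holomorphic Borcherds products of
singular weight for simple lattices of arbitrary level},
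arXiv:1810.06290.

\bibitem{psy}
C.~Poor, J.~Shurman, and D.~S. Yuen, \emph{Finding all Borcherds product
paramodular cusp forms of a given weight and level}, Math. Comp.
\textbf{89} (2020), 2435--2480.  Section numbers refer to the preprint
arXiv:1803.11092.

\bibitem{weilrep}
B.~Williams, \emph{WeilRep}, Sage package,
\url{https://math.berkeley.edu/~btw/weilrep_readme.pdf}.

\bibitem{zagier}
D.~Zagier, \emph{From quadratic functions to modular functions}, in
Number Theory in Progress, Vol.~2, de Gruyter, 1999, 1147--1178.

\end{thebibliography}

\end{document}
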